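\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\title[Complementary series and ergodicity]{Complementary series for CAT(-1) groups from ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
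\maketitle

\begin{abstract}
We give a short proof of Boucher's theorems on complementary series for convex-cocompact isometry groups of CAT(-1) spaces. The equidistribution of matrix coefficients is replaced by one observation: if a normalized Poisson transform remains a Poisson transform after the substitution $g\mapsto g^{-1}$, then its boundary value is invariant, hence constant. This yields both irreducibility and Fell continuity. The argument includes the boundary representation, whose irreducibility is reproved rather than assumed.
\end{abstract}

{\tiny \textbf{Key words:} Complementary series, boundary representations, Poisson transform, Patterson-Sullivan measures.\\
2020 Mathematics Subject Classification: 22D10, 20F67, 37A46}

\section{Introduction}

A negatively curved group acts on its boundary at infinity, and one would like to know how much of the representation theory of rank one Lie groups can be recovered from this action. Two questions come first:
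\begin{enumerate}
\item Which of the representations carried by the boundary are unitary?
\item Are they irreducible, and how do they sit in the unitary dual?
\end{enumerate}

For free groups the answers go back to Fig\`a-Talamanca and Picardello \cite{FP}. Bader and Muchnik \cite{BM} proved that the Koopman representation on the boundary, called the boundary representation, is irreducible for fundamental groups of closed negatively curved manifolds. Their theorem was extended by Boyer \cite{Boy1} and Garncarek \cite{Ga}. Boucher \cite{Bou1} then joined this representation to the trivial one by a path of the following kind.

A family $(\pi_s)_{s\in[0,1]}$ of unitary representations of $G$ is a \textit{complementary series} if it is continuous for the Fell topology, $\pi_{1-s}$ is dual to $\pi_s$, $\pi_\half$ is the boundary representation, $\pi_1$ is trivial, and:
\begin{enumerate}
\item every $\pi_s$ is irreducible;
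\item $\pi_s\simeq\pi_{s'}$ exactly when $s'\in\{s,1-s\}$;
\item $\pi_s$ is weakly contained in the regular representation $\gl$ exactly when $s=\half$.
\end{enumerate}

Throughout, $(X,d)$ is a proper CAT(-1) space, $G$ is a discrete, non-elementary, convex-cocompact group of isometries of $X$, and $\mu$ is its Patterson-Sullivan measure. Section \ref{sec:hom} recalls the homogeneous representations $\cF_s$ on $\cC(\dd X)$ and the intertwiners $\cI_s:\cF_s\to\cF_{1-s}$, $\half\le s\le1$. The distance $d$ is \textit{conditionally negative} if $\sum c_ic_jd(x_i,x_j)\le0$ for all finite families of points $x_i$ and real numbers $c_i$ with $\sum c_i=0$. We prove the two main results of \cite{Bou1}.

\begin{thm}\label{thm:1}
If $d$ is conditionally negative, the operators $\cI_s$ are positive and the representations $\cF_s$ are unitarizable for all $s\in[0,1]$. Their unitarizations satisfy $\cH_s^*=\cH_{1-s}$, $\cH_\half$ is the boundary representation, and $\cH_1$ is trivial.
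\end{thm}

As in \cite{Bou1}, for $s<\half$ the unitary structure is carried by the invariant subspace $\cI_{1-s}\cF_{1-s}$ of $\cF_s$.

\begin{thm}\label{thm:2}
If $\cI_s$ is positive on $L^2(\mu)$ for all $s\in[\half,1]$, then $(\cH_s)_{s\in[0,1]}$ is a complementary series.
\end{thm}

The proof of Theorem \ref{thm:2} in \cite{Bou1} builds measures on $G$ for which the pair $(g.o,g^{-1}.o)$ equidistributes in $\dd X\times\dd X$, and computes the limits of the corresponding operator averages. The later treatment of Boyer and Picaud \cite{BP}, written for hyperbolic groups, also rests on such an equidistribution theorem, as does the probabilistic approach to boundary representations in \cite{Bou2}.

We do not need the joint distribution of $g.o$ and $g^{-1}.o$. For large $g$, a normalized Poisson transform $\cP[w](g)$ is on average close to the value of $w$ in the direction of $g.o$. Multiplying $g$ on the left by $h$ moves this direction by $h$, while multiplying on the right does not move it. Inversion exchanges the two sides. So an identity $\cP[w](g)=\cP[w'](g^{-1})$ makes $w$ invariant, and by ergodicity constant. An operator commuting with $\pi_s$ produces such an identity, and so does a limit of spherical functions. This gives irreducibility and Fell continuity.

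The remaining points are also obtained directly. In particular the proof uses no covering lemma, no Haagerup inequality, no amenability of the boundary action, and no earlier result about $\pi_\half$. Apart from textbook material, its inputs are the four classical facts of Subsection \ref{sub:ps}.

\subsection{Outline}
Section \ref{sec:prelim} collects the geometric estimates and Section \ref{sec:hom} defines the representations. Theorem \ref{thm:1} is proved in Section \ref{sec:pos}. Section \ref{sec:coef} contains the inversion argument, and Section \ref{sec:end} deduces Theorem \ref{thm:2}.

\subsection{Acknowledgment of sources}
The construction of $\cH_s$ and the use of Schoenberg's theorem are Boucher's \cite{Bou1}. A more general positivity criterion appears in \cite{Bou3}, where Patterson's method is also used to produce weakly contained boundary representations. Lemmas \ref{lem:est} and \ref{lem:dir}, and the uniform bound in the proof of Proposition \ref{prop:norm}, are standard in the subject; see \cite{BM,Ga,Boy2,Bou1}. The normalization by $\cI_s\one$ is suggested by the Riesz operator of \cite{BP}. That right translations act trivially at infinity is familiar from operator algebras \cite[\S5.3]{BO}. The Schur test in Proposition \ref{prop:weak} is a form of \cite[Lemma 2.3]{Sh}. All of these arguments are given below. To our knowledge, Corollary \ref{cor:rig} and its use are new.

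\subsection{Notations and conventions}
We write $a\preceq b$ if $a\le Cb$ for some constant $C$, and $a\asymp b$ if moreover $b\preceq a$. Constants may depend on $X$, $G$, a fixed basepoint $o\in X$ and, unless otherwise stated, on $s$. We put $|g|=d(o,g.o)$ and $S_n=\{g\in G: n\le|g|<n+1\}$. The inner product of $L^2(\mu)$ is $(f,f')=\int f\ol{f'}\,d\mu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The compactification}
We refer to \cite{Bo,BH,NS} for the following. The Gromov product $\gp xy=\half(d(o,x)+d(o,y)-d(x,y))$ extends to a continuous map $\ol X\times\ol X\to[0,\infty]$, where $\ol X=X\cup\dd X$ is compact. It is infinite exactly on the diagonal of $\dd X$, and for some $c\ge0$:
\begin{equation}\label{eq:hyp}
\gp xy\ge\min\{\gp xz,\gp zy\}-c\qquad(x,y,z\in\ol X).
\end{equation}
For $\xi\in\dd X$, let $\xi_t$ be the point at distance $t$ from $o$ on the ray $[o,\xi)$. It depends continuously on $\xi$, and $\gp{\xi_t}{\xi}=t$. Let $\Lambda\subset\dd X$ be the limit set of $G$, which is infinite. By convex-cocompactness there is $D$ such that $d(\xi_t,G.o)\le D$ for all $\xi\in\Lambda$ and $t\ge0$.

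Let $\gd$ be the critical exponent of $G$. The \textit{Poisson kernel} is the positive continuous function
$$P_g(z)=e^{\gd(2\gp{g.o}{z}-|g|)}\qquad(g\in G,\ z\in\ol X).$$
For $z\in X$ it equals $e^{\gd(d(z,o)-d(z,g.o))}$. This gives the following identities on $X$, and by continuity on $\ol X$:
\begin{align}
P_{gh}(z)&=P_g(z)P_h(g^{-1}z),\label{eq:coc}\\
e^{2\gd\gp xy}&=P_g(x)P_g(y)\,e^{2\gd\gp{g^{-1}x}{g^{-1}y}}.\label{eq:conf}
\end{align}

\subsection{Patterson-Sullivan theory}\label{sub:ps}
We use four classical facts; see \cite[\S\S5--7]{Co} and \cite{Bo}.
\begin{itemize}
\item[(P1)] One has $0<\gd<\infty$ and $\#\{g:|g|\le r\}\asymp e^{\gd r}$ for $r\ge0$. Hence $W(t)=\sum_ge^{-t|g|}\asymp(t-\gd)^{-1}$ for $\gd<t\le\gd+1$.
\item[(P2)] There is a sequence $t_k\downarrow\gd$ in this interval such that the probabilities $m_k(g)=e^{-t_k|g|}/W(t_k)$ on $G$ satisfy
$$\sum_gm_k(g)F(g.o)\longrightarrow\int F\,d\mu\qquad(F\in\cC(\ol X)).$$
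The probability $\mu$ is supported on $\Lambda$, and $d(g_*\mu)=P_g\,d\mu$.
\item[(P3)] $\mu\{\eta:\gp\xi\eta\ge r\}\asymp e^{-\gd r}$ for $\xi\in\Lambda$ and $r\ge0$.
\item[(P4)] The action of $G$ on $(\dd X,\mu)$ is ergodic.
\end{itemize}
The upper bound in (P3) holds for every center:
\begin{equation}\label{eq:upper}
\mu\{\eta:\gp x\eta\ge r\}\preceq e^{-\gd r}\qquad(x\in\ol X,\ r\ge0).
\end{equation}
Indeed, if this set contains some $\xi\in\Lambda$, then it lies in $\{\eta:\gp\xi\eta\ge r-c\}$ by \eqref{eq:hyp}.

\subsection{Two estimates}
For a finite measure $m$, a function $u\ge0$ and $a\ge0$, recall the layer cake formula:
\begin{equation}\label{eq:cake}
\int e^{au}\,dm=m\{u\ge0\}+a\int_0^\infty e^{ar}\,m\{u\ge r\}\,dr.
\end{equation}
For $\half\le s\le1$ put
$$\go_s(r)=e^{-s\gd r}\Big(1+\int_0^re^{(2s-1)\gd t}\,dt\Big).$$
Thus $\go_\half(r)=(1+r)e^{-\gd r/2}$, and $\go_s(r)\asymp e^{-(1-s)\gd r}$ for $s>\half$. In particular $\go_s(|g|)\asymp\go_s(n)$ for $g\in S_n$, and as $r\to\infty$:
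\begin{equation}\label{eq:omega}
\frac{e^{-s\gd r}}{\go_s(r)}\to0,\qquad\frac{\go_s(r)}{\go_{s'}(r)}\to0\quad\text{if }s<s'.
\end{equation}

\begin{lem}\label{lem:est}
Let $\half\le s\le1$. Uniformly in $g\in G$, $n\ge0$ and $\xi\in\Lambda$:
$$\text{\rm(i)}\ \ \int P_g^s\,d\mu\asymp\go_s(|g|),\qquad\text{\rm(ii)}\ \ \sum_{g\in S_n}P_g(\xi)^s\preceq e^{\gd n}\go_s(n).$$
\end{lem}

\begin{proof}
(i) Apply \eqref{eq:cake} to $u=\gp{g.o}{\cdot}\le|g|$ with $a=2s\gd$. The upper bound follows from \eqref{eq:upper}.

For the lower bound, fix $\zeta\ne\zeta'$ in $\Lambda$ and put $C=\gp\zeta{\zeta'}+c$. By \eqref{eq:hyp} one of these two points, say $\zeta$, satisfies $\gp{g^{-1}.o}{\zeta}\le C$. Then $\gp{g.o}{g\zeta}=|g|-\gp{g^{-1}.o}{\zeta}\ge|g|-C$. So for $0\le r\le|g|-C-c$ the set $\{u\ge r\}$ contains $\{\gp{g\zeta}{\cdot}\ge r+c\}$, whose measure is $\succeq e^{-\gd r}$ by (P3).

(ii) Let $0\le r\le n+1$. If $g\in S_n$ and $\gp{g.o}{\xi}\ge r$, then $\gp{g.o}{\xi_r}\ge r-c$, so
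$$d(g.o,\xi_r)=|g|+r-2\gp{g.o}{\xi_r}\le n+1-r+2c.$$
Since $\xi_r$ is within $D$ of the orbit, (P1) shows that the number of such $g$ is $\preceq e^{\gd(n-r)}$. There are none for $r>n+1$. Now apply \eqref{eq:cake} to the counting measure on $S_n$.
\end{proof}

\section{Homogeneous functions and intertwiners}\label{sec:hom}

We use the compact realization of the $s$-homogeneous functions of \cite{Bou1}. For $0\le s\le1$, $\cF_s$ is the space $\cC(\dd X)$ with the action
$$\pi_s(g)f(\xi)=P_g(\xi)^sf(g^{-1}\xi).$$
This is a representation by \eqref{eq:coc}. Since $d(g_*\mu)=P_g\,d\mu$:
\begin{equation}\label{eq:pair}
(\pi_s(g)f,\pi_{1-s}(g)f')=(f,f').
\end{equation}
For $\half<s\le1$ define
$$\cI_sf(\xi)=\int k_s(\xi,\eta)f(\eta)\,d\mu(\eta),\qquad k_s(\xi,\eta)=e^{2(1-s)\gd\gp\xi\eta},$$
with $k_1=1$. At $s=\half$ this integral diverges, and $\cI_\half$ denotes the identity.

\begin{lem}\label{lem:int}
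For $\half\le s\le1$, the operator $\cI_s$ preserves $\cC(\dd X)$, is bounded and self-adjoint on $L^2(\mu)$, and satisfies $\cI_s\pi_s(g)=\pi_{1-s}(g)\cI_s$. Hence the Hermitian form $Q_s(f,f')=(\cI_sf,f')$ on $\cF_s$ is invariant.
\end{lem}

\begin{proof}
We may assume $s>\half$. By \eqref{eq:upper}, the integral of $k_s(\xi,\cdot)$ over $\{\gp\xi\cdot\ge r\}$ is $\preceq e^{-(2s-1)\gd r}$, uniformly in $\xi\in\dd X$. Taking $r=0$ gives boundedness on $L^2(\mu)$ by the Schur test, and the kernel is real and symmetric. Letting $r\to\infty$ shows that, for continuous $f$, $\cI_sf$ is the uniform limit of the continuous functions obtained by truncating $\gp\xi\eta$ at $r$.

By \eqref{eq:conf},
$$k_s(\xi,\eta)P_g(\eta)^s=P_g(\xi)^{1-s}\,k_s(g^{-1}\xi,g^{-1}\eta)\,P_g(\eta).$$
Integrating against $f(g^{-1}\eta)\,d\mu(\eta)$ gives the intertwining relation. Invariance of $Q_s$ then follows from \eqref{eq:pair}.
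\end{proof}

\section{The unitary structures}\label{sec:pos}

Suppose that $\cI_s$ is positive for some $s\in[\half,1]$. Let $\cH_s$ be the Hausdorff completion of $(\cF_s,Q_s)$. It is a unitary representation, still written $\pi_s$. Clearly $\cH_\half=L^2(\mu)$ is the boundary representation. Also $Q_1(f,f)=|\int f\,d\mu|^2$ and $\int f\,d\mu$ is $\pi_1$-invariant, so $\cH_1$ is trivial.

On the invariant subspace $\cI_s\cF_s\subset\cF_{1-s}$ put
$$Q_{1-s}(\cI_sf,\cI_sf')=Q_s(f,f').$$
This is well defined because $Q_s(f,f')=(\cI_sf,f')=(f,\cI_sf')$. Let $\cH_{1-s}$ be the Hausdorff completion. By construction $\cI_s$ induces a unitary equivalence
\begin{equation}\label{eq:sym}
\cH_s\simeq\cH_{1-s}.
\end{equation}
Under this equivalence the invariant pairing \eqref{eq:pair} becomes the inner product of $\cH_s$. It therefore extends to a perfect pairing, that is, $\cH_s^*=\cH_{1-s}$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
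It only remains to prove that $\cI_s$ is positive for $\half<s\le1$. Put $a=(1-s)\gd\ge0$. Schoenberg's theorem \cite[Theorem C.3.2]{BHV} says that $e^{-ad}$ is a positive definite kernel when $d$ is conditionally negative. So for every $t\ge0$ the continuous kernel
$$k_{s,t}(\xi,\eta)=e^{2a\gp{\xi_t}{\eta_t}}=e^{2at}e^{-ad(\xi_t,\eta_t)}$$
is positive definite on $\dd X$. By the triangle inequality, $\gp{\xi_t}{\eta_t}=t-\half d(\xi_t,\eta_t)$ is non-decreasing in $t$, and its limit is $\gp\xi\eta$. Since $k_s$ is integrable, dominated convergence gives, for $f\in\cC(\dd X)$:
$$Q_s(f,f)=\lim_{t\to\infty}\iint k_{s,t}(\xi,\eta)f(\eta)\ol{f(\xi)}\,d\mu(\eta)\,d\mu(\xi)\ge0.$$
Positivity on $L^2(\mu)$ follows by density.
\end{proof}

\section{Matrix coefficients at infinity}\label{sec:coef}

Fix $s\in[\half,1]$. Positivity is not used in this section. The function $\gs_s=\cI_s\one$ is continuous and $\ge1$. The \textit{spherical function} is
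$$\phi_s(g)=Q_s(\pi_s(g)\one,\one)=\int P_g^s\,\gs_s\,d\mu.$$
It is real and $Q_s$ is Hermitian and invariant, so $\phi_s(g^{-1})=\phi_s(g)$. By Lemma \ref{lem:est}(i), $\phi_s(g)\asymp\go_s(|g|)$. The \textit{normalized Poisson transform} of $w\in L^1(\mu)$ is the function on $G$ given by
$$\cP_s[w](g)=\frac1{\phi_s(g)}\int w\,P_g^s\,\gs_s\,d\mu.$$

\begin{lem}\label{lem:dir}
Let $F\in\cC(\ol X)$ and $h\in G$. As $|g|\to\infty$,
$$\cP_s[F](g)-F(g.o)\to0\qquad\text{and}\qquad F(gh.o)-F(g.o)\to0.$$
\end{lem}

\begin{proof}
Let $\e>0$. The compact sets $\{(x,y):\gp xy\ge r\}$ decrease to the diagonal of $\dd X$. So there is $r$ such that $|F(x)-F(y)|<\e$ whenever $\gp xy\ge r$. The second limit follows, since $\gp{gh.o}{g.o}\ge|g|-|h|$. For the first, note that $P_g^s\gs_s/\phi_s(g)$ is a probability density. On $\{\gp{g.o}{\cdot}<r\}$ it is $\preceq e^{2s\gd r}e^{-s\gd|g|}/\go_s(|g|)$, which tends to $0$ by \eqref{eq:omega}.
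\end{proof}

We measure functions $\Phi:G\to\BC$ with Patterson's weights, using the seminorm
$$N(\Phi)=\limsup_{k\to\infty}\sum_{g}m_k(g)|\Phi(g)|\in[0,\infty].$$
Write $L_h\Phi(g)=\Phi(hg)$ and $R_h\Phi(g)=\Phi(gh)$. The following properties are immediate from the formula for $m_k$.
\begin{itemize}
\item[(N1)] $N$ is unchanged by the substitution $g\mapsto g^{-1}$.
\item[(N2)] $N(L_h\Phi)$ and $N(R_h\Phi)$ are at most $e^{\gd|h|}N(\Phi)$.
\item[(N3)] If $N(\Phi)<\infty$ and $\Psi(g)\to0$ as $|g|\to\infty$, then $N(\Psi\Phi)=0$. Indeed $W(t_k)\to\infty$, so finite sets do not contribute.
\end{itemize}

\begin{prop}\label{prop:norm}
For $w\in L^1(\mu)$ and $h\in G$:
\begin{itemize}
\item[(a)] $N(\cP_s[w])=\|w\|_1$;
\item[(b)] $N(L_h\cP_s[w]-\cP_s[w])=\|w\circ h-w\|_1$;
\item[(c)] $N(R_h\cP_s[w]-\cP_s[w])=0$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:est}(ii) and (P1), uniformly in $k$ and $\xi\in\Lambda$:
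$$\sum_gm_k(g)\frac{P_g(\xi)^s\gs_s(\xi)}{\phi_s(g)}\preceq\frac1{W(t_k)}\sum_{n\ge0}e^{-t_kn}e^{\gd n}\preceq1.$$
Integrating against $|w|\,d\mu$ gives $N(\cP_s[w])\preceq\|w\|_1$. Together with (N2), this shows that both sides of (a), (b) and (c) are continuous seminorms in $w\in L^1(\mu)$. By density we may therefore assume that $w$ is the restriction of some $F\in\cC(\ol X)$.

By Lemma \ref{lem:dir} and (N3) we may then replace $\cP_s[w]$ by $g\mapsto F(g.o)$. Now (a) and (b) are (P2) applied to $|F|$ and to $|F\circ h-F|$, and (c) follows from the second limit in Lemma \ref{lem:dir}.
\end{proof}

\begin{cor}\label{cor:rig}
Let $w,w'\in L^1(\mu)$. If $\cP_s[w](g)=\cP_s[w'](g^{-1})$ for all $g\in G$, then $w$ is constant almost everywhere.
\end{cor}

\begin{proof}
For $h\in G$ we have $\cP_s[w](hg)=\cP_s[w'](g^{-1}h^{-1})$. By (b), (N1) and (c),
$$\|w\circ h-w\|_1=N(L_h\cP_s[w]-\cP_s[w])=N(R_{h^{-1}}\cP_s[w']-\cP_s[w'])=0.$$
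So $w$ is invariant, and (P4) applies.
\end{proof}

\section{Properties of the series}\label{sec:end}

We now assume that all the $\cI_s$ are positive. By \eqref{eq:sym} it suffices to consider parameters in $[\half,1]$. In view of Section \ref{sec:pos}, Theorem \ref{thm:2} follows from Propositions \ref{prop:irr}, \ref{prop:weak} and \ref{prop:fell}.

Let $v\in\cH_s$. Since $\cI_s$ is bounded on $L^2(\mu)$, the linear form $f\mapsto Q_s(f,v)$ on $\cF_s$ is bounded for the $L^2$ norm. So there is a unique $w_v\in L^2(\mu)$ with
$$Q_s(f,v)=\int f\,w_v\,\gs_s\,d\mu\qquad(f\in\cF_s).$$
The map $v\mapsto w_v$ is conjugate-linear and injective, and $w_\one=\one$. Taking $f=P_g^s$ gives
\begin{equation}\label{eq:coef}
Q_s(\pi_s(g)\one,v)=\phi_s(g)\,\cP_s[w_v](g).
\end{equation}
If $v$ is orthogonal to $\pi_s(G)\one$, then $w_v=0$ by Proposition \ref{prop:norm}(a), so $v=0$. Hence \textit{the vector $\one$ is cyclic}. It is non-zero because $\phi_s(e)\ge1$.

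\begin{prop}\label{prop:irr}
The representations $\cH_s$, $\half\le s\le1$, are irreducible and pairwise inequivalent.
\end{prop}

\begin{proof}
Let $s\le s'$ and let $T:\cH_s\to\cH_{s'}$ be a bounded intertwiner. Then
$$Q_{s'}(\pi_{s'}(g)\one,T\one)=\ol{Q_s(\pi_s(g^{-1})\one,T^*\one)}.$$
Put $w=w_{T\one}$ and $w'=\ol{w_{T^*\one}}$. By \eqref{eq:coef} and the symmetry of $\phi_s$, this reads
$$\cP_{s'}[w](g)=\frac{\phi_s(g)}{\phi_{s'}(g)}\,\cP_s[w'](g^{-1}).$$

If $s=s'$, then $w$ is constant by Corollary \ref{cor:rig}. So $T\one\in\BC\one$, and $T$ is scalar by cyclicity. Schur's lemma gives irreducibility.

If $s<s'$, the ratio tends to $0$ by \eqref{eq:omega}. Then Proposition \ref{prop:norm}(a), (N1) and (N3) give $\|w\|_1=0$. So $T\one=0$, and $T=0$ by cyclicity.
\end{proof}

We recall two standard facts \cite[Appendix F]{BHV}. First, let $v$ be a cyclic vector of $\pi$, and suppose that $(\pi(\cdot)v,v)$ is a pointwise limit of coefficients $(\tau_n(\cdot)v_n,v_n)$ of unitary representations $\tau_n$. Then $\tau_n\to\pi$ in the Fell topology. When every $\tau_n$ is $\gl$, this says that $\pi$ is weakly contained in $\gl$. Second, weak containment of $\pi$ in $\gl$ implies $\|\pi(f)\|\le\|\gl(f)\|$ for all $f\in\BC[G]$.

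\begin{prop}\label{prop:weak}
$\cH_s$ is weakly contained in $\gl$ if and only if $s=\half$.
\end{prop}

\begin{proof}
The unit vectors $\sqrt{m_k}\in\ell^2(G)$ satisfy, by (P2),
$$(\gl(h)\sqrt{m_k},\sqrt{m_k})=\sum_gm_k(g)P_h(g.o)^{t_k/(2\gd)}\longrightarrow\int P_h^{1/2}\,d\mu=\phi_\half(h).$$
So $\cH_\half$ is weakly contained in $\gl$.

For the converse, note that $\|\gl(\one_{S_n})\|$ is the norm on $\ell^2(G)$ of the operator $A_nu(g)=\sum_{a\in S_n}u(ga)$, whose matrix is symmetric and non-negative. Fix $\xi\in\Lambda$ and let $u(g)=P_g(\xi)^{1/2}>0$. By \eqref{eq:coc} and Lemma \ref{lem:est}(ii),
$$A_nu(g)=u(g)\sum_{a\in S_n}P_a(g^{-1}\xi)^{1/2}\preceq e^{\gd n}\go_\half(n)\,u(g).$$
The Schur test gives $\|\gl(\one_{S_n})\|\preceq e^{\gd n}\go_\half(n)$. If $\cH_s$ is weakly contained in $\gl$, it follows that
$$\#S_n\cdot\go_s(n)\asymp\sum_{a\in S_n}\phi_s(a)\le\phi_s(e)\|\pi_s(\one_{S_n})\|\preceq e^{\gd n}\go_\half(n).$$
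For $s>\half$, \eqref{eq:omega} then gives $e^{-\gd n}\#S_n\to0$, which contradicts (P1).
\end{proof}

\begin{prop}\label{prop:fell}
The map $s\mapsto\cH_s$ is continuous for the Fell topology.
\end{prop}

\begin{proof}
Let $s_n\to s$ in $[\half,1]$. As $\one$ is cyclic, it suffices to prove that $\phi_{s_n}/\phi_{s_n}(e)\to\phi_s/\phi_s(e)$ pointwise.

By \eqref{eq:cake} and (P3), there is a constant $C$ \textit{independent of the parameter} $s'\in[\half,1]$ such that $\gs_{s'}(\xi)\le C\gs_{s'}(\eta)$ for all $\xi,\eta\in\Lambda$. The probability densities $\rho_n=\gs_{s_n}/\phi_{s_n}(e)$ are therefore bounded by $C$ on $\Lambda$. So every subsequence of $(\rho_n)$ has a further subsequence converging weakly in $L^2(\mu)$, say to $\rho$. Since $P_g^{s_n}\to P_g^s$ uniformly, along it we have
$$\frac{\phi_{s_n}(g)}{\phi_{s_n}(e)}=\int P_g^{s_n}\rho_n\,d\mu\longrightarrow\int P_g^s\rho\,d\mu=\phi_s(g)\,\cP_s[\rho/\gs_s](g).$$
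The left side and $\phi_s$ are unchanged by $g\mapsto g^{-1}$, hence so is $\cP_s[\rho/\gs_s]$. By Corollary \ref{cor:rig}, $\rho/\gs_s$ is constant, and $\int\rho\,d\mu=1$ shows that the constant is $1/\phi_s(e)$. The limit is thus $\phi_s(g)/\phi_s(e)$ for every such subsequence, which proves the claim.
\end{proof}

\end{document}
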